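\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Large intersection classes via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\"arm and Persson that their large
intersection classes on conformal limit sets are closed under countable
intersections and consist of sets of large Hausdorff dimension. The idea is to
apply Baire's theorem to the set that a cover leaves uncovered. Their theorem
on accumulation points of ergodic averages then follows from shift invariance.
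\end{abstract}

\section{Introduction}

In \cite{farmpersson}, F\"arm and Persson carried Falconer's classes of sets
with large intersection \cite{falconer, bugeaud} over to limit sets of
conformal graph directed Markov systems. Their main result is that the classes
are closed under countable intersections, and that their members have large
Hausdorff dimension. Their main application is a dimension formula for sets on
which countably many ergodic averages have prescribed accumulation points. We
give new proofs of both results, which are Theorems~\ref{the:classes}
and~\ref{the:averages} here as well as in \cite{farmpersson}.

The proof of the intersection property in \cite{farmpersson} follows Falconer.
One reduces to a decreasing sequence of open sets, shrinks these sets one after
another with almost no loss of content, and concludes by compactness. The
shrinking rests on the increasing sets lemma for net measures
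\cite[Theorem~52]{rogers}, which is a substantial theorem, since a content is
not additive. For the applications one needs a second argument, which turns a
lower bound on the content, valid up to a constant, into an equality. Negreira
and Sequeira \cite{negreirasequeira} take the same route in spaces of
homogeneous type, and He \cite{he} uses net measures to treat general gauge
functions on compact Ahlfors regular spaces. By a different method, based on
covering lemmata and an iteration over scales, Eriksson-Bique
\cite{erikssonbique} bounds the content of limsup sets in complete metric
spaces up to a constant.

We replace both the shrinking argument and the removal of the constant by
Proposition~\ref{pro:baire}. Its proof takes half a page and uses only
countable subadditivity and Baire's theorem. It requires the covering sets to
be closed, but they need not be open or form a net, so the same statement
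serves for the shift space and for the limit set, where cylinders may overlap.
For Theorem~\ref{the:averages}, the auxiliary outer measures and the six
lemmata of \cite{farmpersson} are replaced by one rescaling of a cover.

Two ideas in the proof of Proposition~\ref{pro:baire} are borrowed. Setting
aside finitely many members of a summable cover, and applying the hypothesis to
what remains, is the idea of \cite[Lemma~2]{farmpersson}. Deleting the
negligible relatively open parts of a set before using Baire's theorem is a
familiar device, found for instance in the work of Khoshnevisan, Peres and Xiao
\cite{kpx} on random limsup sets.

Section~\ref{sec:gdms} describes the systems, and Sections~\ref{sec:classes}
and~\ref{sec:application} state the two theorems. They are proved in
Sections~\ref{sec:classproof} and~\ref{sec:averageproof}.

\section{Conformal graph directed Markov systems} \label{sec:gdms}

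We work in the setting of \cite{farmpersson}. Fix a transitive subshift of
finite type $\Sigma \subset \{1, \ldots, q\}^{\mathbb{N}}$, given by a
transition matrix, and let $\sigma$ be the shift. A \emph{word} is a non-empty
finite initial segment of an element of $\Sigma$. The \emph{cylinder} $C_w$
consists of the elements of $\Sigma$ that begin with the word $w$. Cylinders
are open and closed, they form a base of the compact metrisable space $\Sigma$,
and any two of them are nested or disjoint.

Let $X \subset \R^n$ be compact and non-empty. We are given a conformal
contraction $f_a \colon X \to X$ for each letter $a$, and a conformal
contraction $f_{a,b} \colon X \to X$ for each two-letter word $ab$. We call
these maps the \emph{generators}. As usual (see \cite{mauldinurbanski}), a
conformal map is injective and $C^1$ on an open neighbourhood of $X$, and its
derivative at each point is a similarity. The standing assumptions are the
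following.
\begin{itemize}
  \item[(A)] $X$ is the closure of $\inter X$. The sets $f_a (\inter X)$ are
  pairwise disjoint, and for each fixed $a$ so are the sets
  $f_{a,b} (\inter X)$.
  \item[(B)] The norms of the derivatives of the generators are bounded away
  from $0$ and $1$ on $X$.
  \item[(C)] These derivatives are H\"older continuous near $X$, with some
  exponent $\alpha > 0$. (This is automatic if $n \geq 2$.)
\end{itemize}

For a word $w = a_1 \ldots a_k$, put
$f_w = f_{a_1} \circ f_{a_1, a_2} \circ \cdots \circ f_{a_{k-1}, a_k}$. As $w$
runs through the initial segments of $\boldsymbol{i} \in \Sigma$, the sets
$f_w (X)$ decrease to a point $\pi (\boldsymbol{i})$. The map $\pi$ is
continuous, and $\Lambda = \pi (\Sigma)$ is the \emph{limit set}. We write
$|E|$ for the diameter of $E \subset \R^n$, and $d (C) = |\pi (C)|$ for a
cylinder $C$. There is nothing to prove in either theorem if
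$\dimH \Lambda = 0$, so we assume that $\dimH \Lambda > 0$.

The geometry enters only through the next lemma. It is standard: the first part
is bounded distortion \cite{mauldinurbanski}, and the second is the volume
argument of \cite{hutchinson}. Facts of this kind are taken as known in
\cite{farmpersson}, and we include the proof only for completeness.

\begin{lemma} \label{lem:geometry}
  Every cylinder has $d (C) > 0$, and there is a constant $K \geq 1$ with the
  following properties.
  \begin{itemize}
    \item[i)] If $u$, $v$ and $uv$ are words, then
    \begin{equation} \label{eq:product}
      K^{-1} d (C_u) d (C_v) \leq d (C_{uv}) \leq K d (C_u) d (C_v).
    \end{equation}
    \item[ii)] If $E \subset \Lambda$ and $r > |E|$, then $\pi^{-1} (E)$ is
    covered by at most $K$ cylinders $C$ with $d (C) \leq r$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We write $\asymp$ for equality up to a factor bounded above and below by
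  positive constants that depend only on the system. For distinct
  $x, y \in X$, let $Q_f (x, y) = |f (x) - f (y)| / |x - y|$. If $f$ is a
  generator and $x, y, z$ lie in a set $S \subset X$ of small diameter, then
  conformality and (C) give
  $Q_f (x, y) = \lVert \mathrm{d}_z f \rVert + O (|S|^\alpha)$. Together with
  (B), injectivity and compactness, this shows that $\log Q_f$ is bounded, and
  that its oscillation over pairs from any $S \subset X$ is $O (|S|^\alpha)$.
  Along a composition the functions $\log Q_f$ add up, while the images of $X$
  shrink geometrically. So the oscillation of $\log Q_{f_w}$ is bounded
  uniformly in $w$, which means that there are numbers $r_w > 0$ with
  \begin{equation} \label{eq:distortion}
    |f_w (x) - f_w (y)| \asymp r_w |x - y|, \qquad x, y \in X.
  \end{equation}

  Let $\Lambda_b = f_b^{-1} (\pi (C_b))$. One of these sets is infinite, since
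  $\Lambda$ is. By transitivity each of them contains an injective image of
  every other, so all are infinite. If $w$ ends with $b$, then
  $\pi (C_w) = f_w (\Lambda_b)$, and hence $d (C_w) \asymp r_w$. If $u$ ends
  with $b$ and $v$ begins with $a$, then
  $\pi (C_{uv}) = f_u \circ f_{b,a} \circ f_a^{-1} (\pi (C_v))$. Since the
  generators are bi-Lipschitz on $X$, we get $d (C_{uv}) \asymp r_u d (C_v)$,
  which proves i).

  In ii) we may assume that $r \leq 2 |\Lambda|$. From each element of
  $\pi^{-1} (E)$, take the shortest initial segment $w$ with $d (C_w) \leq r$.
  Then $r_w \asymp d (C_w) \asymp r$. This follows from \eqref{eq:product} and
  minimality if $w$ has several letters, and from $r \leq 2 |\Lambda|$ if it
  has one. None of these words extends another, and the generators map
  $\inter X$ injectively into itself, so the sets $f_w (\inter X)$ are disjoint
  by (A). By \eqref{eq:distortion}, they have volume $\asymp r^n$ and lie
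  within distance $O (r)$ of $E$. Their number is therefore bounded.
\end{proof}

\section{Classes with large intersection} \label{sec:classes}

Let $t > 0$. For $E \subset \Sigma$ and $E' \subset \Lambda$, put
\begin{align*}
  M_\infty^t (E)
  &= \inf \Bigl\{\, \sum_i d (C_i)^t : E \subset \bigcup_i C_i \,\Bigr\}, \\
  \mathfrak{M}_\infty^t (E')
  &= \inf \Bigl\{\, \sum_i d (C_i)^t : E' \subset \bigcup_i \pi (C_i) \,\Bigr\},
\end{align*}
with infima over finite or countable families of cylinders. The Hausdorff
content $H_\infty^t (E')$ is the infimum of $\sum_i |E_i|^t$ over all countable
covers $(E_i)$ of $E'$. It is positive if $t < \dimH E'$ and zero if
$t > \dimH E'$. The dimension of a set $E \subset \Sigma$ refers to the
semi-metric $|\pi (\boldsymbol{i}) - \pi (\boldsymbol{j})|$, so that
$\dimH E = \dimH \pi (E)$.

\begin{definition}[F\"arm and Persson]
  Let $0 < t \leq \dimH \Lambda$. A $G_\delta$-set $F \subset \Sigma$ belongs
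  to $\mathcal{G}^t (\Sigma)$ if
  \[
    M_\infty^t (F \cap C) = M_\infty^t (C)
    \quad \text{for every cylinder } C.
  \]
  A $G_\delta$-set $F \subset \Lambda$ belongs to $\mathcal{G}^t (\Lambda)$ if
  \[
    \mathfrak{M}_\infty^t (F \cap \pi (C)) = \mathfrak{M}_\infty^t (\pi (C))
    \quad \text{for every cylinder } C.
  \]
\end{definition}

\begin{theorem}[F\"arm and Persson] \label{the:classes}
  Let $0 < t \leq \dimH \Lambda$. Each of $\mathcal{G}^t (\Sigma)$ and
  $\mathcal{G}^t (\Lambda)$ contains all countable intersections of its
  members, and every member $F$ satisfies $\dimH F \geq t$.
\end{theorem}

\section{An application to non-typical points} \label{sec:application}

For a continuous function $g \colon \Sigma \to \R$ and $p \in \R$, let
$G_g (p)$ consist of those $\boldsymbol{i} \in \Sigma$ for which the averages
\[
  g^{(k)} (\boldsymbol{i})
  = \frac{1}{k} \sum_{j=0}^{k-1} g (\sigma^j \boldsymbol{i})
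\]
converge to $p$ along a subsequence. The corresponding subset of the limit set
is $\pi (G_g (p))$, the set of points that have a coding with this property.

\begin{theorem}[F\"arm and Persson] \label{the:averages}
  If $g_1, g_2, \ldots \colon \Sigma \to \R$ are continuous and
  $p_1, p_2, \ldots \in \R$, then
  \[
    \dimH \bigcap_{i=1}^\infty \pi (G_{g_i} (p_i))
    = \inf_i \dimH \pi (G_{g_i} (p_i)).
  \]
\end{theorem}

\section{Proof of Theorem~\ref{the:classes}} \label{sec:classproof}

We use Baire's theorem in the following form: if $Z$ is a $G_\delta$-subset of
a complete metric space, then a countable intersection of dense
$G_\delta$-subsets of $Z$ is dense in $Z$. See
\cite[Theorems~3.11 and~8.4]{kechris}.

\begin{proposition} \label{pro:baire}
  Let $\mu$ be an outer measure on a complete separable metric space, such that
  for every set $E$,
  \begin{equation} \label{eq:closed}
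    \mu (E) = \inf \Bigl\{\, \sum_i \mu (A_i) :
    E \subset \bigcup_i A_i, \ A_i \text{ closed} \,\Bigr\}.
  \end{equation}
  Let $F_1, F_2, \ldots$ be $G_\delta$-sets, and suppose that there are
  $c_k > 0$ with $\mu (F_k \cap U) \geq c_k \mu (U)$ for all open $U$. Then
  $F = \bigcap_k F_k$ satisfies $\mu (F \cap U) = \mu (U)$ for all open $U$.
\end{proposition}

\begin{proof}
  Let $U$ be open. We may assume that $\mu (F \cap U) < \infty$. Take any cover
  of $F \cap U$ by closed sets $A_1, A_2, \ldots$ with
  $\sum_i \mu (A_i) < \infty$, and let
  \[
    Z = U \setminus \bigcup_i A_i.
  \]
  This is a $G_\delta$-set disjoint from $F$. It is enough to show that
  $\mu (Z) = 0$, for then $\mu (U) \leq \sum_i \mu (A_i)$, and
  \eqref{eq:closed} gives $\mu (U) \leq \mu (F \cap U)$.

  Let $V$ be open. The set
  $V_m = (U \cap V) \setminus (A_1 \cup \cdots \cup A_m)$ is open, and
  $Z \cap V \subset V_m \subset (Z \cap V) \cup \bigcup_{i > m} A_i$. Therefore
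  \[
    c_k \mu (Z \cap V) \leq c_k \mu (V_m) \leq \mu (F_k \cap V_m)
    \leq \mu (F_k \cap Z \cap V) + \sum_{i > m} \mu (A_i),
  \]
  and letting $m \to \infty$ we obtain
  \begin{equation} \label{eq:inherit}
    c_k \mu (Z \cap V) \leq \mu (F_k \cap Z \cap V).
  \end{equation}

  Remove from $Z$ every open set $V$ with $\mu (Z \cap V) = 0$, and call the
  remaining $G_\delta$-set $Z'$. By separability, countably many of these $V$
  have the same union as all of them, so $\mu (Z \setminus Z') = 0$. If an open
  set $V$ meets $Z'$, then the left side of \eqref{eq:inherit} is positive. So
  is the right side, and hence $V$ meets $F_k \cap Z'$. Thus every
  $F_k \cap Z'$ is dense in $Z'$, and by Baire's theorem $F \cap Z'$ is dense
  in $Z'$. But $F \cap Z'$ is empty. So $Z'$ is empty, and $\mu (Z) = 0$.
\end{proof}

Condition \eqref{eq:closed} holds whenever $\mu$ is defined by giving weights
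to some closed sets and taking the infimum of the total weight of a cover.
Indeed, one inequality is subadditivity, and the other holds because $\mu (A)$
is at most the weight of $A$. In particular, the proposition applies to
Hausdorff content in any complete separable metric space.

Now fix $0 < t \leq \dimH \Lambda$, and consider the two outer measures
\[
  M (E) = M_\infty^t (E), \qquad N (E) = \mathfrak{M}_\infty^t (\pi (E))
\]
on $\Sigma$. They arise from giving the weight $d (C)^t$ to the closed sets $C$
and $\pi^{-1} (\pi (C))$ respectively, so both satisfy \eqref{eq:closed}.
Moreover,
\begin{equation} \label{eq:compare}
  H_\infty^t (\pi (E)) \leq N (E) \leq M (E) \leq K H_\infty^t (\pi (E)).
\end{equation}
The first two inequalities are immediate from the definitions. For the third,
cover $\pi (E)$ by sets $E_i \subset \Lambda$, and note that
$M (\pi^{-1} (E_i)) \leq K |E_i|^t$ by Lemma~\ref{lem:geometry}~ii).

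Call a set $F \subset \Sigma$ \emph{thick} if there is a $c > 0$ such that
$M (F \cap C) \geq c M (C)$ for every cylinder $C$. The next lemma is a crude
form of \cite[Lemma~1]{falconer} and \cite[Lemma~1]{farmpersson}. It suffices
because Proposition~\ref{pro:baire} accepts any constants.

\begin{lemma} \label{lem:open}
  If $F$ is thick with constant $c$, then
  $M (U) \leq (1 + c^{-1}) M (F \cap U)$ for all open $U \subset \Sigma$.
\end{lemma}

\begin{proof}
  Cover $F \cap U$ by cylinders $D_j$, and let $S = \sum_j d (D_j)^t$.
  Partition $U$ into its maximal cylinders $C$. Those that lie in some $D_j$
  have a union of $M$-measure at most $S$. Each of the others contains all the
  $D_j$ that it meets, so
  $c M (C) \leq M (F \cap C) \leq \sum_{D_j \subset C} d (D_j)^t$. Summing
  gives $M (U) \leq S + c^{-1} S$.
\end{proof}

For the dimension bound we need $M$ to be non-zero. This is clear from
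\eqref{eq:compare} unless $t = \dimH \Lambda$. The following well-known
argument, in the spirit of \cite{falconerquasi}, includes that case.

\begin{lemma} \label{lem:positive}
  $M (\Sigma) > 0$.
\end{lemma}

\begin{proof}
  Otherwise, by compactness, $\Sigma$ has a finite cover $(C_w)_{w \in W}$ with
  $\sum_{w \in W} (K d (C_w))^t < 1$. Choose $0 < s < t$ such that
  $\theta = \sum_{w \in W} (K d (C_w))^s < 1$. For each $k$, every element of
  $\Sigma$ begins with a concatenation of $k$ words from $W$, so
  \eqref{eq:product} gives $H_\infty^s (\Lambda) \leq \theta^k$. Hence
  $\dimH \Lambda \leq s < t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:classes}]
  Let $F$ be a countable intersection of thick $G_\delta$-subsets of $\Sigma$.
  By Lemma~\ref{lem:open}, these sets satisfy the hypothesis of
  Proposition~\ref{pro:baire} with $\mu = M$. They also satisfy it with
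  $\mu = N$, since $N \leq M \leq K N$ by \eqref{eq:compare}. Hence
  \begin{equation} \label{eq:full}
    M (F \cap U) = M (U) \quad \text{and} \quad N (F \cap U) = N (U)
  \end{equation}
  for all open $U$, and in particular for all cylinders. Taking $U = \Sigma$,
  and using \eqref{eq:compare} and Lemma~\ref{lem:positive}, we get
  $H_\infty^t (\pi (F)) > 0$, so that
  \begin{equation} \label{eq:dimension}
    \dimH \pi (F) \geq t.
  \end{equation}
  Members of $\mathcal{G}^t (\Sigma)$ are thick, so this proves the theorem for
  $\mathcal{G}^t (\Sigma)$.

  Since $\pi (\pi^{-1} (E) \cap C) = E \cap \pi (C)$, a $G_\delta$-set
  $E \subset \Lambda$ is in $\mathcal{G}^t (\Lambda)$ exactly when
  $N (\pi^{-1} (E) \cap C) = N (C)$ for all cylinders $C$. In that case
  $\pi^{-1} (E)$ is a $G_\delta$-set, and it is thick because
  $N \leq M \leq K N$. Given $E_1, E_2, \ldots \in \mathcal{G}^t (\Lambda)$, we
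  may therefore take $F = \pi^{-1} (\bigcap_k E_k)$ above. Then \eqref{eq:full}
  shows that $\bigcap_k E_k \in \mathcal{G}^t (\Lambda)$, and
  \eqref{eq:dimension} shows that $\bigcap_k E_k$, and hence each $E_k$, has
  dimension at least $t$.
\end{proof}

\section{Proof of Theorem~\ref{the:averages}} \label{sec:averageproof}

We keep the notation of Section~\ref{sec:classproof}. The theorem is a
consequence of the following zero--one law, which has nothing to do with
ergodic averages.

\begin{proposition} \label{pro:invariant}
  If $G \subset \Sigma$ satisfies $\sigma^{-1} (G) \subset G$ and $M (G) > 0$,
  then $G$ is thick.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{the:averages}]
  For continuous $g$, the set
  \[
    G_g (p) = \bigcap_{m \geq 1} \bigcup_{k \geq m}
    \{\, \boldsymbol{i} \in \Sigma : |g^{(k)} (\boldsymbol{i}) - p| < 1/m \,\}
  \]
  is a $G_\delta$-set. It equals its preimage under $\sigma$, because
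  $|g^{(k)} \circ \sigma - g^{(k)}| \leq 2 \max |g| / k$.

  Write $G_i = G_{g_i} (p_i)$, and let $0 < t < \inf_i \dimH \pi (G_i)$. Then
  $M (G_i) > 0$ by \eqref{eq:compare}, so each $G_i$ is thick by
  Proposition~\ref{pro:invariant}. By \eqref{eq:dimension},
  \[
    \dimH \bigcap_i \pi (G_i)
    \geq \dimH \pi \Bigl( \bigcap_i G_i \Bigr) \geq t.
  \]
  So the dimension of the intersection is at least the infimum. The opposite
  inequality is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:invariant}]
  Choose a letter $a$ with $M (G \cap C_a) > 0$. By transitivity, for each
  letter $b$ there is a word $w_b$ such that $b w_b a$ is a word. Let
  $\delta = \min_b d (C_{w_b}) > 0$.

  Let $u$ be any word, let $b$ be its last letter, and put $w = w_b$. Take a
  cover of $G \cap C_u$ by cylinders $D_j$. Intersecting them with $C_{uwa}$
  and discarding empty sets, we get a cover of $G \cap C_{uwa}$ by cylinders
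  $C_{uwv_j} \subset D_j$, where each $v_j$ begins with $a$. If
  $\boldsymbol{i} \in G \cap C_a$, then $uw \boldsymbol{i} \in G \cap C_{uwa}$,
  so the cylinders $C_{v_j}$ cover $G \cap C_a$. Two applications of
  \eqref{eq:product} give
  \[
    \sum_j d (D_j)^t
    \geq (K^{-2} \delta)^t \, d (C_u)^t \sum_j d (C_{v_j})^t
    \geq (K^{-2} \delta)^t \, M (C_u) \, M (G \cap C_a).
  \]
  Thus $G$ is thick with $c = (K^{-2} \delta)^t M (G \cap C_a)$.
\end{proof}

By Proposition~\ref{pro:invariant} and \eqref{eq:full}, every $G_\delta$-set
$G \subset \Sigma$ with $\sigma^{-1} (G) \subset G$ belongs to
$\mathcal{G}^t (\Sigma)$ for $0 < t < \dimH G$. The case $G = G_g (p)$ is
\cite[Proposition~3]{farmpersson}.

\end{document}
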